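\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bB}{\mathbf B}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
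\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal rates for rough parabolic equations]{Optimal rates for the Milstein--Galerkin approximation of rough parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of convergence of the Milstein--Galerkin scheme introduced by Deya for parabolic equations with a nonlinear rough forcing. For a fractional Brownian motion with Hurst index $H\in(1/4,1/2)$, on a cube of any dimension, the $L^2$-error with $M$ time steps and $N$ modes per direction is $O(M^{1/2-2H}+N^{-1/2-2H})$ in every $L^p(\Omega)$. In general, no method based on the same increments and the same Galerkin space has a better order. We also give a deterministic estimate for geometric rough paths with H\"older exponent larger than $1/4$.
\end{abstract}

\subjclass[2020]{60H35, 60L50, 60G22}
\keywords{Rough PDEs; Milstein scheme; Galerkin method; Fractional Brownian motion}
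\maketitle

\section{Introduction}

Rough paths theory gives a meaning to parabolic equations forced by signals that are neither semimartingales nor regular enough for Young integration. Two constructions are relevant here. One works with the mild form of the equation \cite{GT,DGT,D1,GH}, and the other removes the signal by a change of unknown \cite{LS,DF}. Deya \cite{D2} used the first to prove the convergence of a fully discrete scheme. We use the second to find the exact order of that scheme.

The equation is posed on $\cO=(0,1)^n$ with Dirichlet boundary conditions:
\begin{equation}\label{eq}
y_0=\psi,\qquad dy_t=Ay_t\,dt+\sum_{i=1}^m f_i(y_t)\,dx^i_t,\qquad t\in[0,1],
\end{equation}
where $f_i(y_t)(\xi)=f_i(y_t(\xi))$. Suppose that $n=1$ and that $x$ is a fractional Brownian motion (fBm) with Hurst index $H\in(1/3,1/2]$. Then \cite[Corollary 1.3]{D2} gives almost sure convergence along dyadic grids, with an order below $H-1/3$ in the number of time steps and below $6H-2$ in the number of modes. The remarks which follow that corollary leave open the optimal rate in $L^2$, moment estimates, non-dyadic grids, the case $n\ge2$, and the range $H\in(1/4,1/3]$. We address these five points under the following hypothesis.

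\medskip
\noindent\textbf{Hypothesis.} \emph{$A=\sum_{l=1}^nA_l$ with $A_l=\partial_l(a_l(\xi_l)\partial_l)+c_l(\xi_l)$, where $a_l>0$ and $c_l$ are smooth on $[0,1]$. The $f_i$ belong to $C_b^\infty(\R)$, and $\psi\in C^\infty(\overline\cO)$ vanishes on $\partial\cO$.}
\medskip

Let $V_N$ be spanned by the tensor products of the first $N$ eigenfunctions of the $A_l$. We write $\|\cdot\|$ for the norm of $L^2(\cO)$. The scheme of \cite{D2}, with $M$ time steps and values in $V_N$, is denoted by $y^{M,N}$ and recalled in \eqref{scheme}. Throughout, $M,N\ge2$, and no relation between them is imposed.

\begin{theorem}[Fractional case]\label{th:fbm}
Let $x=B$ be an $m$-dimensional fBm with $H\in(1/4,1/2]$, and build $y^{M,N}$ on its linear interpolation. Put $\theta=2H-\frac12$ if $H<\frac12$, and take any $\theta\in(0,\frac12)$ if $H=\frac12$. For every $p\in[1,\infty)$ there is a constant $C$ such that, for all $M,N$,
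\begin{align}
\sup_{t\le1}\big(\E\|y_t-y^{M,N}_t\|^p\big)^{1/p}&\le C\big\{M^{-\theta}+N^{-2H-1/2}\big\},\label{main1}\\
\big(\E\sup_{t\le1}\|y_t-y^{M,N}_t\|^p\big)^{1/p}&\le C\big\{M^{-\theta}+N^{-2H-1/2}\sqrt{\log N}\big\}.\label{main2}
\end{align}
Moreover, for every $\ep>0$, almost surely, $\sup_t\|y_t-y_t^{M,N}\|=O(M^{\ep-\theta}+N^{\ep-2H-1/2})$.
\end{theorem}

\begin{theorem}[Optimality]\label{th:low}
Let $H\in(1/4,1/2]$, $A=\Delta$, $m=2$ and $\psi=0$. There are $f_1,f_2\in C_b^\infty(\R)$ and $c_0>0$ such that, for all $M,N$ and every $V_N$-valued measurable function $\hat y$ of $(B_{k/M})_{k\le M}$,
\[
\PP\Big(\|y_1-\hat y\|\ge c_0\big\{M^{1/2-2H}+N^{-2H-1/2}\big\}\Big)\ge c_0 .
\]
\end{theorem}

The next result is the counterpart of \cite[Theorem 1.2]{D2}. The rough path distance $d_\beta$ and Assumption \textbf{(X)}$_{\ga,\nu}$ are defined in Subsection \ref{ss:ass}. For $\ga>1/3$ one can always take $\nu=3\ga-1$.

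\begin{theorem}[Rough case]\label{th:det}
Let $\ga\in(1/4,1/2)$, $0<\nu\le\min(\ga,4\ga-1)$, $0<\beta\le\ga$ and $\ep>0$. Let $\bx$ be a geometric rough path with $\|\bx\|_\ga\le K$. If the scheme is built on a path $\tilde x$ satisfying \textbf{\textup{(X)}}$_{\ga,\nu}$ with constant $K$, then
\[
\sup_{t\le1}\|y_t-y^{M,N}_t\|\le C(K)\big\{d_\beta(\bx,\tilde\bx)+M^{\ep-\nu}+N^{-2\ga-1/2}\big\}.
\]
\end{theorem}

The proofs have three main ingredients.
\begin{itemize}
\item Up to small terms, the scheme solves a Galerkin equation with an additional driver of Young type. For stochastic differential equations, this observation is due to Huang \cite{Hu}.
\item The Doss--Sussmann change of unknown, used as in \cite{LS,DF}, leads to a classical equation with rough boundary values. We study it in norms weighted by the distance to $\partial\cO$. When $f(0)\ne0$ the solution has a boundary layer, which produces the exponent $2H+1/2$.
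\item The solution operator of the linearized equation has moments of all orders. We use partitions adapted to the signal and Borell's inequality, after Cass, Litterer and Lyons \cite{CLL}. The additional difficulty here is that $y$ ranges over a large interval as $\xi$ varies. It is resolved in Proposition \ref{p:lin}.
\end{itemize}

\begin{remark}
We know of no improvement of the rates of \cite{D2} for \eqref{eq}. For differential equations, the order $H-1/3$ of \cite{DNT} was raised to $2H-1/2-\ep$ for a third-order scheme, almost surely by Friz and Riedel \cite{FR} and in $L^p$ in \cite{BFRS}. The use of $d_\beta$ with a small $\beta$ comes from \cite{FR}. Huang \cite{Hu} obtained the same almost sure order for the second-order scheme and stated its strong order as an open problem. For $H>1/3$, the limit law of the error is studied in \cite{AN}.
\end{remark}

\begin{remark}
Integrable bounds for rough evolution equations and their linearizations were obtained by Ghani Varzaneh and Riedel \cite{GR}; see also \cite{BG}. The setting of \cite{GR} requires $\ga>1/3$ and a coefficient which is linear, or bounded with bounded derivatives on a scale of spaces. This excludes nonlinear composition operators in general.
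\end{remark}

\begin{remark}
The estimates of \cite{D2} are stated in stronger norms and for less regular data than ours. We do not treat $H>1/2$, and at $H=1/2$ we lose an arbitrarily small power of $M$. Theorem \ref{th:low} is a worst-case statement, and special coefficients may allow better rates.
\end{remark}

Section \ref{s:set} fixes the setting. Section \ref{s:ex} deals with the exact equation and Section \ref{s:rough} with the scheme; both are deterministic. Section \ref{s:fbm} contains the probabilistic arguments. Three technical lemmas are proved in Appendix A.

\section{Settings and scheme}\label{s:set}

Repeated indices are summed. We write $A=\dv(a\nabla)+c$, $S_t=e^{tA}$ and $x_{ts}=x_t-x_s$. The orthogonal projection on $V_N$ is $P_N$, and $Q_N=1-P_N$. The constants $C$ (large) and $c_0$ (small) never depend on the driving paths or on $M,N$. For $U\ge1$, the symbol $U^\ast$ stands for a quantity of the form $CU^C$.

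\subsection{Assumptions}\label{ss:ass}
Fix $\ga\in(1/4,1/2)$. For a Lipschitz path $x$, let $\bx^k_{ts}$ be its iterated integral of order $k$, so that $\bx^{2,lj}_{ts}=\int_s^tx^l_{us}\,dx^j_u$. Let $\|x\|_{\al;I}$ be its $\al$-H\"older seminorm on $I$, and set
\[
\|\bx\|_{\ga;I}=\max_{k\le3}\sup_{s<t\in I}\frac{|\bx^k_{ts}|^{1/k}}{|t-s|^\ga},\qquad
d_\beta(\bx,\tilde\bx)=\max_{k\le1/\beta}\sup_{s<t}\frac{|\bx^k_{ts}-\tilde\bx^k_{ts}|}{|t-s|^{k\beta}} .
\]
We omit $I$ when $I=[0,1]$. A geometric rough path is a $d_\ga$-limit of Lipschitz paths. Its higher integrals are given by Lyons' extension theorem \cite[Chapter 9]{FV}.

For Lipschitz $x$, Equation \eqref{eq} has a unique strong solution, which lies in $C([0,1];C^1(\overline\cO))$. For a geometric rough path, the solution is the limit in $C([0,1];L^2)$ of such solutions. Proposition \ref{p:cont} shows that this limit exists and depends only on $\bx$. It agrees with the mild solution of \cite{D1,D2} whenever the continuity theorem of those papers applies.

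Let $h=1/M$, and let $\underline t$ be the largest multiple of $h$ not exceeding $t$.

\medskip
\noindent\textbf{Assumption (X)$_{\ga,\nu}$.} The path $\tilde x$ is Lipschitz and, for some $K\ge2$,
\[
\|\tilde\bx\|_\ga+h^{1-\ga}\|\dot{\tilde x}\|_\infty+h^{-\nu}\|z\|_{3/4}\le K,\qquad\text{where}\quad z^{lji}_t=\int_0^t\tilde\bx^{2,lj}_{u\underline u}\,d\tilde x^i_u .
\]

\noindent The first two bounds give $|\dot z|\le K^3h^{3\ga-1}$. So if $\ga>1/3$, they imply the third with $\nu=3\ga-1$, after a change of $K$.

\subsection{Scheme}
The path $Y=y^{M,N}$ starts at $P_N\psi$. For a grid point $s$ and $t\in[s,s+h]$,
\begin{equation}\label{scheme}
Y_t=S_{t-s}Y_s+\int_s^tS_{t-u}P_N\big[f_i(Y_s)+f_i'(Y_s)\cdot P_Nf_j(Y_s)\,\tilde x^j_{us}\big]\,d\tilde x^i_u .
\end{equation}
At grid points this is exactly the Milstein scheme of \cite{D2}.

\subsection{Weighted spaces}
Let $\rho$ be the distance to $\partial\cO$, $\rho_t=\rho+\sqrt t$ and $\|u\|_{(\al)}=\|\rho^\al u\|_\infty$. For a small parameter $\si\in(0,1/4]$, set
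\begin{gather*}
|u|_0=\|u\|_{(1-\si)},\qquad |u|_1=\|u\|_\infty+|\nabla u|_0,\\
|u|_{-1}=\inf\{|g|_0+\|g'\|_{(2-\si)}:\ u=\dv g+g'\},\qquad [u]_\tau=\tau^{-1/2}|u|_0+\tau^{-1}|u|_{-1}.
\end{gather*}
Let $E$ be the space of functions in $C^1(\cO)$ with $|u|_1<\infty$. No boundary condition is imposed. It is a Banach algebra, on which composition with a function of $C_b^\infty$ is smooth, with derivatives of polynomial growth. Multiplication by $u\in E$ has norm at most $C|u|_1$ for each of the four norms above, and $|Au|_{-1}\le C|u|_1$. In an exponent $O(\si)$, the implied constant does not depend on $\si$.

\begin{lemma}\label{l:S}
For $0<t\le2$, $i\le1$ and $j\le2$,
\begin{gather}
|\nabla^iA^jS_tu|\le Ct^{-j-i/2}\rho_t^{-\al}\|u\|_{(\al)}\qquad(0\le\al<2),\label{S1}\\
|\nabla^iA^jS_t1|\le Ct^{1-j-i/2}\rho_t^{-2}\qquad(i+j\ge1),\label{S2}\\
|A^jS_tu|_1\le Ct^{-j}\min\{t^{-\si/2}|u|_1,\ t^{-1/2}|u|_0,\ t^{-1}|u|_{-1}\},\label{S3}\\
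|S_tu|_0\le Ct^{-1/2}|u|_{-1},\qquad |AS_tu|_0\le Ct^{-(1+\si)/2}|u|_1,\label{S4}\\
\|\rho^{2\ga-1}\nabla S_tu\|+\|\rho^{2\ga-2}S_tu\|\le Ct^{\ga-1}\|u\|.\label{S5}
\end{gather}
\end{lemma}

\begin{lemma}\label{l:P}
There is $N_0$ such that, for $N\ge N_0$ and $0\le t\le1$,
\begin{gather}
|P_Nu|_0\le CN^{O(\si)}|u|_0,\qquad |P_Nu|_1+[Q_Nu]_{N^{-2}}\le CN^{O(\si)}|u|_1,\label{P1}\\
|u|_1\le CN^{1+O(\si)}|S_{N^{-2}}u|_0\qquad(u\in V_N),\label{P2}\\
|S_tQ_N\psi|_1\le CN^{-1+O(\si)},\qquad\|Q_N\psi\|\le CN^{-2},\qquad\|Q_N1\|\le CN^{-1/2}.\label{P3}
\end{gather}
Moreover $-A\ge c_0N^2$ on the range of $Q_N$.
\end{lemma}

Both lemmas are proved in Appendix A. We shall often use the integration by parts formula
\begin{equation}\label{ibp}
\int_s^tS_{t-u}\,d\cI_u=S_{t-s}\cI_{ts}-\int_s^tAS_{t-u}\cI_{tu}\,du .
\end{equation}

\subsection{Tools of rough integration}
For a Lipschitz path $x$, put $\omega(I)=|I|^\ga\|\bx\|_{\ga;I}$. Let $\cN_\ka$ be the least number of intervals in a partition of $[0,1]$ with $\omega\le\ka$ on each of them, and let $\cN=\cN_1$. Clearly $\cN_\ka\le1+(\|\bx\|_\ga/\ka)^{1/\ga}$.

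Let $\phi_{ts}$ be the flow on $\R$ of $\dot\phi=f_i(\phi)\dot x^i$, let $\chi_{ts}$ be its inverse, and write $\phi_t=\phi_{t0}$, $\chi_t=\chi_{t0}$. We use the standard estimates for rough flows \cite[Theorem 10.26 and Section 11.2]{FV} in the following form. For each $k$,
\begin{equation}\label{F1}
\|\phi_{ts}-\id\|_{C^k_b}+\|\chi_{ts}-\id\|_{C^k_b}\le C\omega([s,t])\qquad\text{if }\omega([s,t])\le1 .
\end{equation}
If a second path $\tilde x$ satisfies the same condition, the two flows and their inverses differ in $C_b^k$ by at most $Cd_\beta(\bx,\tilde\bx)$, for any fixed $0<\beta\le\ga$. Composing along a common partition gives
\begin{equation}\label{F2}
\|\phi_t-\id\|_{C_b^k}\le e^{C\cN},\qquad\|\phi_t-\tilde\phi_t\|_{C^k_b}\le e^{C(\cN+\tilde\cN)}d_\beta(\bx,\tilde\bx),
\end{equation}
and the same bounds for $\chi_t$.

Next let $X=(x,z)$ with $z$ Lipschitz. Since $\ga+3/4>1$, Young's inequality bounds an iterated integral over $I$ of order $k\le3$ with $l$ factors $dz$ by $C\omega_x(I)^{k-l}(\|z\|_{3/4}|I|^{3/4})^l$. Hence, if $1+\|\bx\|_\ga+\|z\|_{3/4}\le CK$,
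\begin{equation}\label{young}
\omega_X(I)\le C\big\{\omega_x(I)+\|z\|_{3/4}|I|^{3/4}\big\},\qquad d_\ga(\bX,(\bx,0))\le K^\ast\|z\|_{3/4}.
\end{equation}

Finally, we need a Banach space version of Davie's estimate \cite{Da}, whose proof is recalled in Appendix A.

\begin{lemma}\label{l:davie}
Let $X$ be Lipschitz and $\Theta\ge2+\|\bX\|_\ga$. Let $u$ solve $\dot u=\cV_\al(u)\dot X^\al+g$ in a Banach space, with $|g|\le\lambda$, and let the maps $\Psi_\al$ take values in another Banach space. Suppose that $\cV_\al$, $\Psi_\al$ and their first three derivatives are bounded by $\Theta$ within distance $1/\Theta$ of the trajectory. Then
\[
\Big|\int_s^t\Psi_\al(u)\,dX^\al-\Psi_\al(u_s)X^\al_{ts}\Big|\le\Theta^\ast|t-s|^\ga\big(|t-s|^\ga+\lambda|t-s|\big).
\]
The constants depend only on $\ga$ and the dimension of $X$.
\end{lemma}

\section{The exact equation}\label{s:ex}

In this section $x$ is Lipschitz, $y$ solves \eqref{eq}, and $K=2+\|\bx\|_\ga$.

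Suppose that $Y$ vanishes on $\partial\cO$ and solves $\dot Y=AY+f_i(Y)\dot x^i+\mathcal E$. Since $\partial_t\chi=-\chi'f_i\dot x^i$, the function $V_t=\chi_{ts}(Y_t)$ satisfies
\begin{equation}\label{transf}
\dot V=\chi_{ts}'(Y)(AY+\mathcal E)=AV+G_t(V)+\chi'_{ts}(Y)\mathcal E,
\end{equation}
where
\[
G_t(V)=\frac{\phi_{ts}''}{\phi_{ts}'}(V)\,a\nabla V\cdot\nabla V+c\Big(\frac{\phi_{ts}}{\phi_{ts}'}(V)-V\Big).
\]
Its boundary value is $b_t=\chi_{ts}(0)$. Therefore
\begin{equation}\label{mild}
V_t=S_{t-s}Y_s+\mathcal D[b]_t+\int_s^tS_{t-u}\big[G_u(V_u)+\chi'_{us}(Y_u)\mathcal E_u\big]du .
\end{equation}
Here $\mathcal D[b]_t=b_t+\int_s^tS_{t-u}(c\,b_u\,du-1\,db_u)$ solves the linear equation with boundary value $b$ and initial value $0$. The maximum principle, \eqref{ibp} and \eqref{S2} give
\begin{equation}\label{lift}
\|\mathcal D[b]\|_\infty\le C\|b\|_\infty,\qquad|\nabla\mathcal D[b]|\le C\|b\|_\al\,\rho^{2\al-1}\quad(0<\al<\tfrac12).
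\end{equation}

\subsection{A uniform control}

\begin{proposition}\label{p:reg}
One has $\|y\|_\infty\le C\cN$ and $|\nabla^jy_t|\le K^\ast\rho^{2\ga-j}$ for $j\le2$. Moreover, if $|\xi-\xi'|\le\rho(\xi)/2$,
\[
|Ay_t(\xi)-Ay_t(\xi')|\le K^\ast|\xi-\xi'|^{1/2}\rho(\xi)^{2\ga-5/2}.
\]
\end{proposition}

\begin{proof}
On an interval starting at $s$ with $\omega\le1$, put $v_t=\chi_{ts}(y_t)$. Regard the quadratic term in \eqref{transf} as a transport term. The maximum principle and \eqref{F1} give $\|y_t\|_\infty\le e^{C(t-s)}(\|y_s\|_\infty+C)$. The first claim follows by iteration.

Let $R=K+\cN\le K^\ast$ and $\mu(t)=\|\nabla v_t\|_{(1-2\ga)}$, for $t-s\le T\le K^{-1/\ga}$. We have $|G_t(v)|\le CK(t-s)^\ga|\nabla v|^2+CR$ and $\|b\|_\ga\le CK$. So \eqref{mild}, \eqref{lift} and \eqref{S1} yield
\[
\mu(t)\le CR(t-s)^{-1/2}+CK\int_s^t(t-u)^{\ga-1}(u-s)^\ga\mu(u)^2du .
\]
The running supremum $\bar\mu$ of $(t-s)^{1/2}\mu(t)$ is continuous, starts at $0$, and satisfies $\bar\mu\le CR+CKT^{2\ga-1/2}\bar\mu^2$. For a suitable $T=1/K^\ast$ this forces $\bar\mu\le2CR$, which proves the gradient bound at all times $t\ge T$. On $[0,T]$ we take $s=0$. As $\nabla S_t\psi$ is bounded, the same argument applies to $\sup\mu$ itself. Integrating from the boundary then gives $|y|\le K^\ast\rho^{2\ga}$.

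Now fix $(t,\xi)$, and let $r=\min(\rho(\xi)/2,K^{-1/(2\ga)})$ and $s=(t-r^2)_+$. On the cylinder $[s,t]\times B(\xi,r)$ we have $|v|+r|\nabla v|\le K^\ast r^{2\ga}$. After parabolic rescaling to radius $1$, the function $r^{-2\ga}v$ solves a linear equation with smooth coefficients and a right-hand side bounded by $K^\ast$. If $s=0$, its initial value is bounded by $K^\ast$ in $C^3$. The interior $W^{2,1}_p$ estimate shows that on a smaller cylinder the right-hand side is bounded by $K^\ast$ in the parabolic H\"older space $C^{1/2,1/4}$. The interior Schauder estimate gives the remaining claims. For both estimates see \cite[Chapter IV, \S10]{LSU}.
\end{proof}

\subsection{The linearized equation}

Let $\mathcal L$ be the supremum over $s\le t$ of the $L^2$ operator norms of the solution maps $W_s\mapsto W_t$ of $\dot W=AW+f_i'(y)\dot x^iW$.

\begin{proposition}\label{p:lin}
For each $\ep>0$ there are $c_0,C$ such that
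\[
\log\mathcal L\le C(\cN+\ka\cN_\ka)\qquad\text{whenever }0<\ka\le c_0\,\cN^{-1/2}K^{-\ep}.
\]
\end{proposition}

The power $-1/2$ of $\cN$ is what will give moments for all $H>1/4$.

\begin{proof}
\emph{Step 1: smoothing.} Let $\tau=K^{-k}$. By \eqref{S1} and Proposition \ref{p:reg},
\[
|\nabla(y-S_\tau y)|\le\int_0^\tau|\nabla S_rAy|\,dr\le K^\ast\tau^{1/8}\rho^{-3/4}.
\]
We also have
\[
|(1-S_\tau)Ay|\le K^\ast\min(1,\sqrt\tau/\rho)^{1/2}\rho^{2\ga-2}\le K^\ast\tau^{1/8}\rho^{-7/4}.
\]
For $\rho\le\sqrt\tau$ this follows from \eqref{S1}. For $\rho>\sqrt\tau$ it follows from the H\"older bound on $Ay$, the kernel bound \eqref{gauss} and $|S_\tau1-1|\le C\tau\rho^{-2}$. We fix $k$ so large that, with $\varpi=\rho^{\si-2}$,
\begin{equation}\label{smooth}
|A(y-S_\tau y)|+|\nabla(y-S_\tau y)|^2\le C\varpi .
\end{equation}
For this proof, we then fix $\si$ so small that $L:=\tau^{-\si}\le K^\ep$. Thus $\ka L\sqrt\cN\le c_0$. The constants $C$ below do not depend on $c_0$.

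\emph{Step 2: a space-time norm.} Put $\Sigma=\cN+\ka\cN_\ka$ and
\[
\br F=\inf\Big\{\Sigma^{-1}\int_0^1\mu(t)\,dt+e:\ \mu,e\ge0,\ |F(t,\xi)|\le\mu(t)+e\,\varpi(\xi)\Big\}.
\]
Note that $\br\cN\le1$. Let $\mathcal TF_t=\int_0^tAS_{t-u+\tau}F_u\,du$. By \eqref{S1}, the operators $S_\tau$ and $\mathcal T$ have norm at most $CL$, both for $\br\cdot$ and for the supremum norm.

Suppose that $u_t\in D(A)$, $|u|\le U\le C\cN$ and $|Au|\le\mu+e\varpi$. The identity $u=S_ru-\int_0^rS_{r'}Au\,dr'$ gives $|\nabla u|\le CUr^{-1/2}+Cr^{1/2}(\mu+e\varpi)$ for all $r\le1$. Optimizing at each point, we get $|\nabla u|^2\le CU(U+\mu+e\varpi)$. Hence
\begin{equation}\label{landau}
\br{|\nabla u|^2}\le CU(1+\br{Au}).
\end{equation}

\emph{Step 3: bounds on $\mathcal K=\br{Ay}$ and $\mathcal G=\br{|\nabla y|^2}$.} Both are finite by Proposition \ref{p:reg}. Take a partition $(s_j)$ realizing $\cN_\ka$. For $t\in[s_j,s_{j+1})$, put $g_t=\chi_{ts_j}-\id$ and $\Gamma_t=g_t(y_t)$, so that $\|g_t\|_{C^2_b}\le C\ka$. By \eqref{transf},
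\[
d(y+\Gamma)=Ay\,dt+d\mathsf m,
\]
where $d\mathsf m$ is the sum of $g_t'(y)Ay\,dt$ and at most $\cN_\ka$ jumps, each bounded by $C\ka$. Duhamel's formula gives $S_\tau y=y^\flat+y^\sharp$, with
\[
y^\flat_t=S_{t+\tau}\psi+\int_0^tS_{t-u+\tau}\,d\mathsf m_u,\qquad y^\sharp=-(S_\tau+\mathcal T)\Gamma .
\]
We read off that
\[
|y^\sharp|\le C\ka L,\qquad|y^\flat|\le|S_\tau y|+|y^\sharp|\le C\cN,\qquad\br{Ay^\flat}\le CL(1+\ka\mathcal K).
\]
The function $\Gamma_t-g_t(0)$ vanishes on $\partial\cO$, and $|A(\Gamma_t-g_t(0))|\le C\ka(|Ay|+|\nabla y|^2+\cN)$. By \eqref{S2}, the constant $g_t(0)$ contributes at most $C\ka\log(1/\tau)\rho_\tau^{-2}\le C\ka L\varpi$ to $Ay^\sharp$. Therefore $\br{Ay^\sharp}\le C\ka L(1+\mathcal K+\mathcal G)$. With \eqref{smooth} and \eqref{landau}, we obtain
\[
\mathcal K\le CL(1+\ka\mathcal K+\ka\mathcal G),\qquad
\mathcal G\le C\cN L(1+\ka\mathcal K)+C\ka^2L^2(\mathcal K+\mathcal G).
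\]
For small $c_0$, the first inequality gives $\mathcal K\le CL(1+\ka\mathcal G)$. The second then becomes $\mathcal G\le C\cN L+Cc_0^2\mathcal G$. Consequently
\begin{equation}\label{small}
\ka\mathcal K+\ka^2\mathcal G\le Cc_0 .
\end{equation}

\emph{Step 4: energy estimate.} On $[s_j,s_{j+1})$ let $J=1+g_t'(y)$ and $w=JW$. Then
\begin{equation}\label{conj}
\dot w=JA(w/J)+J^{-1}g_t''(y)\,Ay\;w .
\end{equation}
Since $a\nabla(Jw)\cdot\nabla(w/J)=a\nabla w\cdot\nabla w-w^2\,a\nabla\log J\cdot\nabla\log J$,
\[
\frac12\frac d{dt}\|w\|^2\le-\int a\nabla w\cdot\nabla w+C\int\big(1+\ka|Ay|+\ka^2|\nabla y|^2\big)w^2 .
\]
By \eqref{small}, the last bracket is at most $\mu(t)+Cc_0\rho^{-2}$ with $\int\mu\le C\Sigma$. Hardy's inequality $\|w/\rho\|\le2\|\nabla w\|$ absorbs the singular part. Passing between $W$ and $w$ costs a factor $1+C\ka$ at each end of each interval. Hence $\mathcal L\le e^{C\Sigma}$.
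\end{proof}

\subsection{Stability}

Set $\La=\La(x)=K+e^{\cN}+\mathcal L$. By Proposition \ref{p:lin}, $\La$ is bounded by a function of $K$. From now on, $U\lesssim U'$ means $U\le\La^\ast U'$. We use \eqref{transf} with $s=0$ on the whole of $[0,1]$, and put $v_t=\chi_t(y_t)$.

\begin{lemma}\label{l:pert}
Let $w\in C([0,T];E)$ satisfy
\[
w_t=D_t+\int_0^tS_{t-u}[G_u(v_u+w_u)-G_u(v_u)]\,du,
\]
and let $\bar D=\sup_t|D_t|_1$. If $\bar D$ is below a threshold of the form $1/\La^\ast$, then
\[
|w_t|_1\lesssim\bar D,\qquad\|w_t\|\lesssim\|D_t\|+\int_0^t(t-u)^{\ga-1}\|D_u\|\,du+\bar D^2 .
\]
\end{lemma}

\begin{proof}
The derivative of $G_t$ at $v_t$ has the form $G_t'w=\mathsf b\cdot\nabla w+\mathsf cw$. By Proposition \ref{p:reg}, $|\mathsf b|\lesssim\rho^{2\ga-1}$ and $|\dv\mathsf b|+|\mathsf c|\lesssim\rho^{2\ga-2}$. So \eqref{S1} and, by duality, \eqref{S5} give
\[
|S_\tau G'_tw|_1\lesssim\tau^{\si/2-1}|w|_1,\qquad\|S_\tau G_t'w\|\lesssim\tau^{\ga-1}\|w\| .
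\]
Consider first the linear equation $w_t=D_t+\int_0^tS_{t-u}G_u'w_u\,du$. Its solution is $w_t=D_t+\int_0^t\mathsf R_{tu}D_u\,du$, where $\mathsf R$ is the resolvent kernel. The Neumann series gives $\|\mathsf R_{tu}\|\lesssim(t-u)^{\ga-1}$ for $t-u\le T_0=1/\La^\ast$. For $t>u$, the function $\mathsf R_{tu}\vp$ solves $\dot w=(A+G_t')w$. This is \eqref{conj} with $J=\chi_t'(y)$, so its solution maps have norm at most $e^{C\cN}\mathcal L$. The bound on $\mathsf R_{tu}$ therefore holds for all $u<t$, and this gives the $L^2$ estimate.

Next restart the equation at $s=(t-T_0)_+$, and use $|S_{T_0}\vp|_1\lesssim\|\vp\|$. If $T_0$ is small enough,
\[
|w_t|_1\le\bar D+\La^\ast\|w_s-D_s\|+\tfrac12\sup|w|_1 .
\]
Hence $\sup|w|_1\lesssim\bar D$.

In the nonlinear equation, as long as $|w|_1\le1$, the Taylor remainder of $G$ is $\lesssim\rho^{2\si-2}|w|_1^2$. By \eqref{S1}, it changes $D$ by a term whose norm in $E$ is $\lesssim\sup|w|_1^2$. Thus $\sup|w|_1\lesssim\bar D+\sup|w|_1^2$, and a continuity argument completes the proof.
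\end{proof}

\begin{proposition}\label{p:cont}
Let $y,\tilde y$ be driven by Lipschitz paths $x,\tilde x$, and let $0<\beta\le\ga$. Then
\[
\sup_t\|y_t-\tilde y_t\|\le(\La(x)+\La(\tilde x))^\ast\,d_\beta(\bx,\tilde\bx).
\]
\end{proposition}

\begin{proof}
Here $\La=\La(x)+\La(\tilde x)$ and $d=d_\beta(\bx,\tilde\bx)$. By \eqref{mild}, $w=\tilde v-v$ satisfies the equation of Lemma \ref{l:pert} with
\[
D_t=\mathcal D[\tilde b-b]_t+\int_0^tS_{t-u}(\tilde G_u-G_u)(\tilde v_u)\,du .
\]
By \eqref{F2}, the integral has norm $\lesssim d$ in $E$, and $\|\tilde b-b\|_\infty\lesssim d$. As $\|b\|_\ga+\|\tilde b\|_\ga\lesssim1$, interpolation gives $\|\tilde b-b\|_{\ga/2}\lesssim d^{1/2}$. So \eqref{lift} yields $\|D_t\|\lesssim d$ and $\bar D\lesssim d+d^{1/2}$. If $d\le1/\La^\ast$ we apply the lemma. Otherwise the supremum bound of Proposition \ref{p:reg} suffices.
\end{proof}

\section{Rough case}\label{s:rough}

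Let $\tilde x$ satisfy \textbf{(X)}$_{\ga,\nu}$ with constant $K$. Until the proof of Theorem \ref{th:det}, we write $x$ for $\tilde x$ and $Y$ for $y^{M,N}$. Put $\Pi=P_N$ if $M>N^2$, and $\Pi=1$ otherwise. Let $X=(x,z)$, with components indexed by $\al=i$ or $\al=lji$, and define
\[
F_i=\Pi f_i,\qquad F_{lji}=-D^2F_i(F_j,F_l)-DF_i\,DF_j\,F_l,\qquad f_{lji}=-(f_i'f_j)'f_l .
\]
Thus $F_\al=f_\al$ when $\Pi=1$. We apply Section \ref{s:ex} to the driver $X$ and the coefficients $f_\al$. We call the solution $\bar y$ and the flows $\phi,\chi$, and we take $\La=K+\La(X)$.

\subsection{Time discretization}

\begin{lemma}\label{l:mod}
Suppose that $N\ge N_0$, that $\si$ is small, and that $|Y|_1\lesssim1$ on $[0,T]$. Then, on this interval,
\begin{equation}\label{modeq}
\dot Y=AY+F_\al(Y)\dot X^\al+\cR+\cR',
\end{equation}
where $\Pi\cR=\cR$, $[\cR]_h\lesssim h^{\ga-1-O(\si)}$ and $|\cR'|_1\lesssim h^{4\ga-1-O(\si)}$.
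\end{lemma}

\begin{proof}
We begin with some properties of $[\cdot]_h$. From \eqref{S3}, \eqref{S4} and $S_\tau-1=A\int_0^\tau S_r\,dr$,
\begin{equation}\label{hfacts}
[(S_\tau-1)u]_h\le Ch^{-\si}|u|_1\quad(\tau\le h),\qquad\int_0^2|S_re|_1\,dr\le Ch^{1-\si}[e]_h .
\end{equation}
The identity $e=S_1e-A\int_0^1S_re\,dr$, together with \eqref{P1}, then shows that $\Pi$ and $S_\tau$ ($\tau\le1$) have norm at most $Ch^{-O(\si)}$ for $[\cdot]_h$. The derivative $DF_\al(u)$ is built from $\Pi$ and multiplications by elements of $E$. Hence its norm for $[\cdot]_h$ is $\lesssim h^{-O(\si)}$ whenever $|u|_1\lesssim h^{-O(\si)}$.

Let $s=\underline t$. The scheme reads $\dot Y=AY+(\Phi_i+e_i)\dot x^i$, where
\[
\Phi_i(t)=F_i(Y_s)+(DF_iF_j)(Y_s)x^j_{ts}.
\]
If $M>N^2$, then $e_i=0$. Otherwise, with all functions evaluated at $Y_s$,
\[
e_i=-Q_Nf_i-\big(Q_N(f_i'P_Nf_j)+f_i'Q_Nf_j\big)x^j_{ts},
\]
and \eqref{P1} gives $[e_i]_h\lesssim N^{O(\si)}(hN^2)^{-1/2}\le h^{-O(\si)}$. Set
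\[
\hat Y_t=Y_s+\int_s^t\Phi_i\,dx^i=Y_s+F_j(Y_s)x^j_{ts}+(DF_jF_l)(Y_s)\bx^{2,lj}_{ts}.
\]
Then
\[
Y_t-\hat Y_t=(S_{t-s}-1)Y_s+\int_s^t\big[(S_{t-u}-1)\Phi_i+S_{t-u}e_i\big]dx^i_u,
\]
so that $[Y-\hat Y]_h\lesssim h^{-O(\si)}$. Equation \eqref{modeq} holds with
\[
\cR=e_i\dot x^i+\big(F_\al(\hat Y)-F_\al(Y)\big)\dot X^\al,\qquad
\cR'=\big(\Phi_i-F_i(\hat Y)-F_{lji}(\hat Y)\bx^{2,lj}_{ts}\big)\dot x^i .
\]
The bound on $\cR$ follows from the mean value formula and $|\dot X|\lesssim h^{\ga-1}$. For $\cR'$, expand the bracket around $Y_s$ in $E$, and use $x^j_{ts}x^l_{ts}=\bx^{2,lj}_{ts}+\bx^{2,jl}_{ts}$. All terms of order at most two cancel, and the remainder is $\lesssim h^{3\ga-O(\si)}$.
\end{proof}

\subsection{Space discretization}

Put $\delta=N^{-2}$, $s_j=j\delta$ and $\omega_j=\delta^\ga\|x\|_{\ga;[s_j,s_{j+1}]}$.

\begin{proposition}\label{p:main}
Let $0<\ep<\nu$. If $M\wedge N$ exceeds a threshold of the form $\La^\ast$, then for all $t\le1$,
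\[
\|Y_t-\bar y_t\|\lesssim M^{\ep-\nu}+N^{\ep-4\ga}+N^{-1/2}\sum_jp_j(t)\,\omega_j .
\]
The weights $p_j(t)\ge0$ do not depend on $x$, have sum at most $1$, and vanish if $M\le N^2$.
\end{proposition}

\begin{proof}
We take $\si$ small in terms of $\ep$ and $\ga$.

\emph{Step 1: the error equation.} Let $w_t=\chi_t(Y_t)-\chi_t(\bar y_t)$ and $J_t=\chi_t'(Y_t)$. Let $T$ be the first time at which $|w|_1=1$, with $T=1$ if there is none. By \eqref{P3}, $T>0$. On $[0,T]$,
\[
|Y|_1+|J|_1\lesssim1,\qquad|Y-\bar y|_1\lesssim|w|_1,\qquad\|Y-\bar y\|\lesssim\|w\| .
\]
By \eqref{mild} and \eqref{modeq}, $w$ satisfies the equation of Lemma \ref{l:pert} with
\[
D_t=-S_tQ_N\psi+\int_0^tS_{t-u}\big[J_u(\cR_u+\cR_u')\big]du+\int_0^tS_{t-u}\,d\cI_u,
\]
where $d\cI=J\cdot(F_\al-f_\al)(Y)\,dX^\al$. The first term is controlled by \eqref{P3}. By \eqref{hfacts} and \eqref{S3}, the second has norm $\lesssim h^{\nu-\ep}$ in $E$. If $M\le N^2$, then $\cI=0$, and we go to Step 4 with $D^0=D^1=0$. In Steps 2 and 3, $M>N^2$.

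\emph{Step 2: freezing the coefficients.} Put $\eta=h^{\nu-\ep}+\delta^\ga+\sup_{[0,T]}|w|_1\le3$. By Proposition \ref{p:reg}, \eqref{S1} and \eqref{S4},
\[
|S_\delta AY|_0\le|S_\delta A\bar y|_0+|AS_\delta(Y-\bar y)|_0\lesssim\delta^{-(1+\si)/2}\eta,\qquad|S_\delta\cR|_0\lesssim\delta^{-1/2}\eta .
\]
Both $AY$ and $\cR$ lie in $V_N$, so \eqref{P2} gives
\begin{equation}\label{drift}
|AY+\cR+\cR'|_1\lesssim N^{O(\si)}\eta/\delta .
\end{equation}
The pair $u_t=(\phi_t-\id,Y_t)$ solves a differential equation driven by $X$ in $C_b^{10}(\R)\times E$. Its vector fields are $\cV_\al=(f_\al\circ\phi,F_\al(Y))$, and its drift is bounded by \eqref{drift}. Moreover $d\cI=\Psi_\al(u)\,dX^\al$, with
\[
\Psi_\al(u)=(\phi^{-1})'(Y)\cdot(F_\al-f_\al)(Y).
\]
Give the target space the norm $|e|_\star=|e|_1+[e]_\delta$. Remove the projections from $F_\al$ one at a time, starting with the outermost. This writes $F_\al-f_\al$ as a finite sum of products $\mathcal F_1(Y)\cdot Q_N\mathcal F_2(Y)$, where $\mathcal F_1,\mathcal F_2$ are built from compositions, products and $P_N$. By \eqref{P1} and \eqref{F2}, Lemma \ref{l:davie} therefore applies with $\Theta=\La^\ast N^{O(\si)}$, to $\Psi$ and also to $\cV$ itself. For $t-s\le\delta$ it gives
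\[
|\cI_{ts}-\Psi_\al(u_s)X^\al_{ts}|_\star\lesssim N^{O(\si)}\eta|t-s|^\ga,\qquad|u_t-u_s|\lesssim N^{O(\si)}\eta .
\]
If $[s,t]\subset[s_j,s_{j+1}]$, we may replace $u_s$ by $(\phi_{s_j}-\id,\bar y_{s_j})$ in the first estimate. We may also drop the components $z$, since $|z_{ts}|\lesssim\eta|t-s|^\ga$. So define $\cI^0$ on $[s_j,s_{j+1}]$ by
\[
d\cI^0=-\bar J_j\cdot Q_Nf_i(\bar y_{s_j})\,dx^i,\qquad\bar J_j=\chi'_{s_j}(\bar y_{s_j}),
\]
and let $\cI^1=\cI-\cI^0$. For $t-s\le\delta$ and $k=0,1$, we have shown that $|\cI^k_{ts}|_\star\lesssim N^{O(\si)}\eta^k|t-s|^\ga$. Summing, we get $|\cI^k_{ts}|_{-1}\lesssim N^{O(\si)}\eta^k\delta^\ga|t-s|$ for $t-s\ge\delta$. Insert these two bounds in \eqref{ibp} and use \eqref{S3}. The paths $D^k_t=\int_0^tS_{t-u}\,d\cI^k_u$ then satisfy
\begin{equation}\label{D01}
|D^0_t|_1\lesssim N^{O(\si)-2\ga},\qquad|D^1_t|_1\lesssim N^{O(\si)-2\ga}\eta .
\end{equation}

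\emph{Step 3: the main term in $L^2$.} Let $\bar J=\bar J_j$, $\|\vp\|=1$ and $g(\tau)=Q_N(\bar JS_\tau\vp)$. Then
\[
\dot g=Ag-Q_N\big(2a\nabla\bar J\cdot\nabla S_\tau\vp+\dv(a\nabla\bar J)S_\tau\vp\big).
\]
By Proposition \ref{p:reg} and \eqref{S5}, the source has $L^2$ norm $\lesssim\tau^{\ga-1}$. As $-A\ge c_0/\delta$ on the range of $Q_N$, Duhamel's formula and duality give
\begin{equation}\label{comm}
\|S_\tau\bar JQ_N\|_{L^2\to L^2}\lesssim e^{-c_0\tau/\delta}+\delta(\tau+\delta)^{\ga-1}.
\end{equation}
Since $\rho^{2\ga-1}\in L^2$, the function $f_i(\bar y)-f_i(0)$ has norm $\lesssim1$ in $H_0^1$. With \eqref{P3}, this gives $\|Q_Nf_i(\bar y)\|\lesssim N^{-1/2}$. Finally, let $t_j'=s_{j+1}\wedge t$. By \eqref{ibp}, the operator $\int_{s_j}^{t_j'}S_{t_j'-u}\,dx^i_u$ has norm at most $C\omega_j$ on $L^2$. Hence
\[
\|D^0_t\|\lesssim N^{-1/2}\sum_{s_j<t}\big\{e^{-c_0(t-t_j')/\delta}+\delta(t-t_j'+\delta)^{\ga-1}\big\}\,\omega_j .
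\]
The sum of the coefficients is bounded uniformly in $t$ and $N$. This remains true after convolution with $t^{\ga-1}$.

\emph{Step 4: conclusion.} We have $\bar D\lesssim h^{\nu-\ep}+N^{O(\si)-2\ga}$. If $M\wedge N\ge\La^\ast$, Lemma \ref{l:pert} applies and gives $\sup_{[0,T]}|w|_1<1$. So $T=1$, and $\eta\lesssim h^{\nu-\ep}+N^{O(\si)-2\ga}$. By \eqref{P3} and \eqref{D01},
\[
\|D_t-D^0_t\|+\bar D^2\lesssim h^{\nu-\ep}+N^{\ep-4\ga}.
\]
The $L^2$ estimate of Lemma \ref{l:pert} and Step 3 finish the proof.
\end{proof}

Below the threshold, a crude bound is enough.

\begin{lemma}\label{l:crude}
For all $M,N$, one has $\sup_t\|Y_t\|\le(K(M\wedge N))^\ast$.
\end{lemma}

\begin{proof}
Let $U=1+\sup_t\|Y_t\|$. Since $f$ and $f'$ are bounded, \eqref{scheme} gives $U\le CK^2M$. We may therefore suppose that $M\ge(KN)^k$ for a large fixed $k$, so that $\Pi=P_N$.

On $(V_N,\|\cdot\|)$, the operator $A$, the maps $F_\al$ and their first three derivatives are globally bounded by $N^\ast$. The formulas in the proof of Lemma \ref{l:mod} give \eqref{modeq} with $\|\cR\|\le(KN)^\ast h^\ga U$ and $\|\cR'\|\le(KN)^\ast$. Apply Lemma \ref{l:davie} with $\lambda=(KN)^\ast U$ on intervals of length $1/U$, and sum. This gives $\|\int_0^tF_\al(Y)\,dX^\al\|\le(KN)^\ast U^{1-\ga}$. By Duhamel's formula and \eqref{ibp},
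\[
U\le(KN)^\ast(U^{1-\ga}+h^\ga U).
\]
For $k$ large the last term is absorbed, and $U\le(KN)^\ast$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:det}]
All the quantities $\La$ involved are bounded by a function of $K$. Apply Proposition \ref{p:cont} to $(\tilde x,z)$ and $(\tilde x,0)$, using \eqref{young}. Apply it also to $\tilde x$ and to Lipschitz approximations of $\bx$. We get $\|y_t-\bar y_t\|\le C(K)(d_\beta(\bx,\tilde\bx)+h^\nu)$.

We may assume $\ep<\min(\nu,2\ga-1/2)$. Since $\omega_j\le KN^{-2\ga}$, Proposition \ref{p:main} gives the result when $M\wedge N\ge C(K)$. In the other case the claimed bound is bounded below, and Lemma \ref{l:crude} and Proposition \ref{p:reg} suffice.
\end{proof}

\section{Fractional case}\label{s:fbm}

Let $1/4<\ga<H\le1/2$. Let $B^M$ be the linear interpolation of $B$, and $z^M$ the associated path in \textbf{(X)}$_{\ga,\nu}$. We recall from \cite{CQ} and \cite[Chapter 15]{FV} that $\bB^M$ converges to a geometric rough path $\bB$, and that $\|\bB^M\|_\ga$ is bounded in every $L^p(\Omega)$. Also $\|\bB^{M,k}_{ts}\|_{L^p}\le C|t-s|^{kH}$, uniformly in $M$, and the same holds for $\bB$. These integrals belong to finite sums of Wiener chaoses, on which all $L^p$ norms are equivalent.

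\subsection{Approximation of the signal}

\begin{lemma}\label{l:orth}
Let $I_1,I_2,\dots$ be consecutive intervals of equal length. Let $Z_j$ be centered and measurable with respect to the increments of $B$ in $I_j$. Then $\E|\sum Z_j|^2\le C\sum\E|Z_j|^2$.
\end{lemma}

\begin{proof}
We may assume $H<1/2$ and $|I_j|=1$. For a step function $g$ supported in $I_j$, the variance of its Wiener integral is
\[
C\iint_{\R^2}|g(u)-g(v)|^2|u-v|^{2H-2}\,du\,dv\ge c_0\|g\|_{L^2}^2 .
\]
For $g,\tilde g$ with disjoint supports, the covariance is $H(2H-1)\iint g(u)\tilde g(v)|u-v|^{2H-2}du\,dv$. So correlations between the Gaussian spaces of $I_i$ and $I_j$ are at most $C|i-j|^{2H-2}$ for $|i-j|\ge2$. By Gebelein's inequality \cite[Chapter 10]{Ja}, this also bounds the correlation of $Z_i$ and $Z_j$. The bound is summable.
\end{proof}

For the L\'evy area, the exact order in the next lemma goes back to \cite{NTU}. For higher levels, see \cite{FR} and the recent study \cite{Hub}. We prove the form that we need.

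\begin{lemma}\label{l:sig}
Let $0<\theta<H$, $\theta\le2H-1/2$ and $0<\beta<H-\theta$. The variables $h^{-\theta}d_\beta(\bB,\bB^M)$ and $h^{3/4-3\ga}\|z^M\|_{3/4}$ are bounded in every $L^p(\Omega)$, uniformly in $M$.
\end{lemma}

\begin{proof}
Let $\mathsf d^k=\bB^k-\bB^{M,k}$. We show by induction on $k$ that
\begin{equation}\label{dk}
\|\mathsf d^k_{ts}\|_{L^p}\le Ch^\theta|t-s|^{kH-\theta}.
\end{equation}
This is clear if $t-s\le h$. Any longer interval splits into two such pieces and grid intervals of distinct lengths $2^lh$. By Chen's relation and $\theta<H$, it suffices to treat one of these grid intervals.

There $\mathsf d^1=0$, and $\mathsf d^2$ is the sum of the L\'evy areas of the cells. Lemma \ref{l:orth} bounds it by $Ch^{2H-1/2}|t-s|^{1/2}$, which gives \eqref{dk}. For $k\ge3$, Chen's relation and the induction hypothesis give
\[
\|\mathsf d^k_{ts}-\mathsf d^k_{tu}-\mathsf d^k_{us}\|_{L^p}\le Ch^\theta|t-s|^{kH-\theta}.
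\]
Bisect $[s,t]$ down to the cells. Generation $j$ contributes $2^j$ terms, each of norm at most $Ch^\theta(2^{-j}|t-s|)^{kH-\theta}$. If $k\ge4$, then $kH-\theta>1$, and we sum by the triangle inequality. If $k=3$, the terms are odd in $B$, hence centered. Lemma \ref{l:orth} then replaces the factor $2^j$ by $2^{j/2}$, and $3H-\theta>1/2$. This proves \eqref{dk}. Kolmogorov's criterion for rough path distances \cite[Theorem A.13]{FV} gives the first claim.

The increment of $z^M$ over a cell is $\frac16(B_{s+h}-B_s)^{\otimes3}$, which is centered. So $\|z^M_{ts}\|_{L^p}\le Ch^{3H}\min(r,\sqrt r)$ with $r=|t-s|/h$. Bound the minimum by $r^\al$ with $\al$ slightly above $3/4$, and apply Kolmogorov's criterion.
\end{proof}

\subsection{Moment estimates}

\begin{lemma}\label{l:mom}
The variables $\La_M=\La(B^M)+\La(B^M,z^M)\mathbf 1_{\{\|z^M\|_{3/4}\le1\}}$ are bounded in every $L^p(\Omega)$, uniformly in $M$.
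\end{lemma}

\begin{proof}
Let $q=1/(\ga+\frac12)<\frac43$, and let $|g|_I$ be the Slobodeckij seminorm of $W^{1/q,2}(I)$. By \cite{FV1}, the Cameron--Martin space $\mathcal H$ embeds in $W^{1/q,2}(0,1)$, and the $q$-variation of $g$ on $I$ is at most $C|I|^\ga|g|_I$. Applied on each cell, this gives
\[
\|g-g^M\|_{L^2}+h\|\dot g^M\|_{L^2}\le Ch^{1/q}|g|_{[0,1]}.
\]
Splitting the Slobodeckij integral at distance $h$, we deduce $|g^M|_{[0,1]}\le C\|g\|_{\mathcal H}$.

Let $r\ge1$. By Borell's inequality, outside an event of probability at most $e^{-r^2/2}$ we can write $B=w+g$ with $\|\mathbf w^M\|_\ga\le C$ and $\|g\|_{\mathcal H}\le r$. Since $\ga+1/q>1$, the translation estimate \cite[Theorem 9.33]{FV} bounds the $1/\ga$-variation of $\bB^M$ by a constant times the sum of the $1/\ga$-variation of $\mathbf w^M$ and the $q$-variation of $g^M$. With \eqref{young}, both drivers in the statement satisfy
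\[
\omega(I)\le C|I|^\ga(1+|g^M|_I).
\]
For disjoint intervals, H\"older's inequality and $\ga q+q/2=1$ give $\sum_I(|I|^\ga|g^M|_I)^q\le Cr^q$. Choosing successive maximal intervals, we get for $\ka\le1$
\[
\cN_\ka\le C\big\{\ka^{-1/\ga}+(r/\ka)^q\big\}.
\]
In particular $\cN\le Cr^q$, and the rough path norms are at most $Cr$. So Proposition \ref{p:lin} applies with $\ka=c_0r^{-q/2-\ep}$, and
\[
\log\La_M\le C\big\{\ka^{1-1/\ga}+r^q\ka^{1-q}\big\}.
\]
At $\ep=0$, the two exponents of $r$ are $\frac q2(\frac1\ga-1)<\frac23\cdot3=2$ and $\frac{q(q+1)}2<2$. For small $\ep$ we thus have $\PP(\log\La_M>Cr^{2-c_0})\le e^{-r^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fbm}]
Choose $\ga<H$ and $\ep>0$ such that, with $\nu=\min(\ga,3\ga-\frac34)$,
\[
\nu-\ep\ge\theta,\qquad4\ga-\ep\ge2H+\tfrac12 .
\]
This is possible because $\theta<H$ and $H>1/4$. Note that $\nu\le4\ga-1$. By Lemma \ref{l:sig}, $B^M$ satisfies \textbf{(X)}$_{\ga,\nu}$ with a constant $K_M$ which is bounded in every $L^p$.

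Let $y^M$ be the solution driven by $B^M$. Apply Proposition \ref{p:cont} to $B^M$ and $B^{M'}$, and let $M'\to\infty$. Lemmas \ref{l:sig} and \ref{l:mom} and Fatou's lemma bound the $L^p$ norm of $\sup_t\|y_t-y^M_t\|$ by $Ch^\theta$.

Consider the event on which $\|z^M\|_{3/4}\le1$ and $M\wedge N$ exceeds the threshold of Proposition \ref{p:main}. Its complement has probability $O((M\wedge N)^{-k})$ for every $k$. By Lemma \ref{l:crude} and Proposition \ref{p:reg}, the complement contributes $O((M\wedge N)^{-2})$ to \eqref{main1} and \eqref{main2}. On the event itself, Propositions \ref{p:cont} and \ref{p:main} give
\[
\|y^M_t-y^{M,N}_t\|\le(K_M+\La_M)^\ast\Big\{h^\theta+N^{-2H-1/2}+N^{-1/2}\sum_jp_j(t)\omega_j\Big\}.
\]
The process $B^M$ is Gaussian, with $\E|B^M_{ts}|^2\le C|t-s|^{2H}$. Rescaling and the Garsia--Rodemich--Rumsey inequality show that the variables $N^{2H}\omega_j$ have uniform Gaussian tails. Hence $\sum_jp_j(t)\omega_j$ and $\max_j\omega_j$ have $L^p$ norms $O(N^{-2H})$ and $O(N^{-2H}\sqrt{\log N})$ respectively. H\"older's inequality gives \eqref{main1} and \eqref{main2}.

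Finally, Lemma \ref{l:sig} holds for all admissible exponents. With the Borel--Cantelli lemma, it shows that almost surely $\sup_MK_M<\infty$ and $d_\beta(\bB,\bB^M)=O(M^{\ep-\theta})$ for small $\beta$. The last assertion follows from Theorem \ref{th:det} with $\ga$ close to $H$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{th:low}]
Take $f_1=1$ and $f_2\in C_b^\infty$ with $f_2(r)=r$ for $|r|\le R$. The number $R$ is chosen at the end.

For Lipschitz $x$, let $u$ solve $\dot u=\Delta u+\dot x^1+u\dot x^2$ with zero initial and boundary values. The maximum principle, applied to $e^{-x^2_t}u_t-\int_0^te^{-x^2}dx^1$, gives
\[
|u|\le Z(x):=2e^{\|x^2\|_\infty}\sup_t\Big|\int_0^te^{-x^2}dx^1\Big| .
\]
If $\vp$ is a finite combination of eigenfunctions, then
\[
\langle u_1,\vp\rangle=\int_0^1\Xi_s\,dx^1_s,\qquad\Xi_s=e^{x^2_1-x^2_s}\langle S_{1-s}1,\vp\rangle .
\]
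Take $x=B^{M'}$ and let $M'\to\infty$. By continuity of rough integrals, these quantities converge to finite limits $Z$ and $\Phi(\vp)$, which do not depend on $R$. On $\{Z<R\}$ we have $\langle y_1,\vp\rangle=\Phi(\vp)$.

From now on $\Xi$ is computed with $x^2=B^2$. Given $B^2$, the variable $\Phi(\vp)$ lies in the first chaos of $B^1$. Its covariance with the element of that chaos associated with a Lipschitz $g\in\mathcal H$ is $\int_0^1\Xi\,dg$. So its conditional standard deviation is at least $|\int_0^1\Xi\,dg|/\|g\|_{\mathcal H}$. If $g$ vanishes on the grid, this remains true when we also condition on the grid values of $B^1$. For compactly supported $g$ with $g(0)=0$, the spectral representation of $B$ gives
\[
\|g\|_{\mathcal H}\le C\|g\|_{\dot H^{H+1/2}(\R)}\le C\|g\|_{L^2}^{1/2-H}\|\dot g\|_{L^2}^{1/2+H}.
\]

\emph{Time.} Let $\vp$ be the positive normalized first eigenfunction. On each cell let $g$ be a tent with slopes $\pm1$, so that $\|g\|_{\mathcal H}\le Ch^{1/2-H}$. With signs chosen according to $B^2$,
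\[
\int_0^1\Xi\,dg=\sum_k\Big|\int_{kh}^{kh+h/2}(\Xi_s-\Xi_{s+h/2})\,ds\Big|\ge c_0h^H\min_s\Xi_s\cdot\frac1M\sum_k|\zeta_k|-O_{L^2}(h^{2H}).
\]
Here the $\zeta_k$ are standard Gaussian variables, obtained by normalizing the same integrals with $B^2$ in place of $\Xi$. By the Paley--Zygmund inequality, their average modulus exceeds $c_0$ with probability at least $c_0$. Thus, for large $M$, the conditional standard deviation is at least $c_0h^{2H-1/2}$ with probability at least $c_0$. Hence
\[
\PP\big(|\Phi(\vp)-\langle\hat y,\vp\rangle|\ge c_0h^{2H-1/2}\big)\ge c_0 .
\]
Small values of $M$ are covered by refining the grid by a fixed factor.

\emph{Space.} Let $\vp$ be $(P_{2N}-P_N)1$, normalized in $L^2$, so that $\langle\hat y,\vp\rangle=0$. The sine series of $1$ gives $\langle S_\tau1,\vp\rangle\ge c_0N^{-1/2}$ for $\tau\le\delta=N^{-2}$. Take $g(s)=(\delta-|s-1|)_+$. Then $\|g\|_{\mathcal H}\le C\delta^{1-H}$ and $\int_0^1\Xi\,dg\ge c_0e^{-2\|B^2\|_\infty}\delta N^{-1/2}$. Hence
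\[
\PP\big(|\Phi(\vp)|\ge c_0N^{-2H-1/2}\big)\ge c_0 .
\]

The constant $c_0$ in these two bounds does not depend on $R$. Choose $R$ with $\PP(Z\ge R)\le c_0/2$, and use the larger of the two bounds.
\end{proof}

\section{Appendix A}

\begin{proof}[Proof of Lemma \ref{l:S}]
The kernel $p_t(\xi,\xi')$ of $S_t$ is a product of one-dimensional kernels. Let $\mathsf g_t(\xi)=t^{-n/2}e^{-c_0|\xi|^2/t}$. The Green function estimates of \cite[Chapter IV, \S16]{LSU}, symmetry and the semigroup property give, for $i,i'\le1$,
\begin{equation}\label{gauss}
|\nabla_\xi^i\nabla_{\xi'}^{i'}\partial_t^jp_t(\xi,\xi')|\le Ct^{-j-(i+i')/2}\,\mathsf g_t(\xi-\xi').
\end{equation}
When $i'=0$, the boundary condition gives an extra factor $\min(1,\rho(\xi')/\sqrt t)$, and similarly when $i=0$. Integrating against $\rho^{-\al}$, one face at a time, we get \eqref{S1}. After an integration by parts, the same computation gives
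\[
|\nabla^iA^jS_t\dv g|\le Ct^{-j-(i+1)/2}\rho_t^{\si-1}|g|_0 .
\]
This proves the bounds in \eqref{S3} and \eqref{S4} which involve $|u|_0$ or $|u|_{-1}$. Those which involve $|u|_1$ follow from
\begin{equation}\label{S6}
|\nabla^iA^jS_tu|\le Ct^{(1-i)/2-j}\rho_t^{-1}|u|_1\qquad(i+j\ge1).
\end{equation}

If $\rho(\xi)\le\sqrt t$, then \eqref{S2} and \eqref{S6} follow from \eqref{S1}. Otherwise take a cutoff $\zeta$ equal to $1$ on $B(\xi,\rho(\xi)/4)$ and supported in $B(\xi,\rho(\xi)/2)$. We have $S_t\zeta=\zeta+\int_0^tS_rA\zeta\,dr$ and $|A\zeta|\le C\rho(\xi)^{-2}$. So \eqref{S2} holds at $\xi$ with $\zeta$ in place of $1$. It remains to use \eqref{gauss} and the bounds
\[
|1-\zeta(\xi')|\le C\frac{|\xi-\xi'|^2}{\rho(\xi)^2},\qquad|u(\xi')-u(\xi)\zeta(\xi')|\le C|u|_1\frac{|\xi-\xi'|}{\rho(\xi)} .
\]

Both functions in \eqref{S5} are bounded by $Ct^{-1/2}\rho^{2\ga-1}\,\mathsf g_t*|u|$. We conclude by the Cauchy--Schwarz inequality, since $2-4\ga<1$ implies $\mathsf g_t*\rho^{4\ga-2}\le Ct^{2\ga-1}$.
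\end{proof}

\begin{proof}[Proof of Lemma \ref{l:P}]
Suppose first that $n=1$, and let $\ell=\int_0^1a^{-1/2}$. We use the classical Liouville asymptotics \cite[Chapter I]{Ti}. For large $N$, the circle $|\lambda|^{1/2}=(N+\frac12)\pi/\ell$ encloses exactly the first $N$ eigenvalues of $-A$. On this circle, the kernel of $R_\lambda=(\lambda+A)^{-1}$ satisfies
\[
|\partial_\xi^i\partial_{\xi'}^jR_\lambda|\le CN^{i+j-1}e^{-c_0|\operatorname{Im}\sqrt\lambda|\,|\xi-\xi'|}\qquad(i,j\le1,\ \xi\ne\xi').
\]
Let $P$, $\tilde P$ and $T$ be the integrals $\frac1{2\pi\mathrm i}\oint g(\lambda)R_\lambda\,d\lambda$ with $g=1$, $e^{\lambda/N^2}$ and $1/\lambda$ respectively. Then $P=P_N$, the operator $\tilde P$ inverts $S_{N^{-2}}$ on $V_N$, and $Q:=1-P=AT$. With $k_N(r)=N/(1+N|r|)$, integration over the circle gives
\[
|\partial^i_\xi P|+|\partial^i_\xi\tilde P|\le CN^ik_N(\xi-\xi'),\qquad|\partial_\xi^i\partial_{\xi'}^jT|\le CN^{i+j-2}k_N(\xi-\xi').
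\]
An integration by parts yields
\[
Qu(\xi)=\big[a\,\partial_{\xi'}T(\xi,\cdot)\,u\big]_0^1-\int_0^1a\,\partial_{\xi'}T(\xi,\cdot)\,u'+T(cu)(\xi).
\]
The kernel $\partial_{\xi'}T$ has a bounded jump on the diagonal. Therefore
\begin{equation}\label{Qpt}
N|Qu|+|(Qu)'|\le C\big\{|u'|+k_N*|u'|+k_N(\rho)\|u\|_\infty\big\}.
\end{equation}
Convolution with $k_N$ has norm at most $C\log N$ for $\|\cdot\|_\infty$ and for $|\cdot|_0$, and $k_N(\rho)\le N^\si\rho^{\si-1}$. Also $|Qu|_{-1}=|ATQu|_{-1}\le CN^{-1}\log N\,|Qu|_0$. This proves \eqref{P1}. The bound on $\partial_\xi\tilde P$ proves \eqref{P2}, because $\|u\|_\infty\le C|\nabla u|_0$ when $u$ vanishes on the boundary. Moreover \eqref{Qpt} gives $\|Q1\|\le CN^{-1/2}$, and $Q\psi=TA\psi$ gives $\|Q\psi\|_{C^1}\le CN^{-1}\log N$.

For general $n$, apply these pointwise bounds in each variable. The operators $P_l,\tilde P_l,T_l$ acting on $\xi_l$ commute with the derivatives in the other variables, and
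\[
\rho^{\si-1}\asymp\sum_l(\xi_l\wedge(1-\xi_l))^{\si-1},\qquad Q_N=\sum_lQ_lP_1\cdots P_{l-1}.
\]
We obtain \eqref{P1}, \eqref{P2}, the bound on $\|Q_N1\|$, and $|Q_N\psi|_1\le CN^{-1+O(\si)}$.

For $t\ge N^{-2}$, the bound on $|S_tQ_N\psi|_1$ now follows from \eqref{S3}. For smaller $t$, use $S_tQ_N\psi=Q_N\psi+Q_N\int_0^tS_rA\psi\,dr$ with \eqref{S3} and \eqref{P1}. The lower bound on $-A$ follows from the location of the eigenvalues. It gives the bound on $\|Q_N\psi\|$, since $\psi\in D(A)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:davie}]
For a word $w$, let $\bX^w$ be the corresponding iterated integral, and let $\cV_w$ be the corresponding product of the vector fields, seen as differential operators. Put $\Omega(\tau)=\tau^{3\ga}+\lambda\tau$ and
\[
\mathcal J_{ts}=u_t-\sum_{|w|\le2}(\cV_w\id)(u_s)\bX^w_{ts},\qquad\mathcal A_{ts}=\sum_{|w|\le2}(\cV_w\Psi_\al)(u_s)\bX^{w\al}_{ts}.
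\]
Let $\mathsf j$ be the supremum of $|\mathcal J_{ts}|/\Omega(t-s)$ over $t-s\le\tau_0=1/\Theta^\ast$. It is finite because $X$ is Lipschitz. For $s<r<t$, Chen's relation gives
\[
\mathcal A_{tr}+\mathcal A_{rs}-\mathcal A_{ts}=\sum_{|w|\le2}\Big[(\cV_w\Psi_\al)(u_r)-\sum_{|w'|\le2-|w|}(\cV_{w'w}\Psi_\al)(u_s)\bX^{w'}_{rs}\Big]\bX^{w\al}_{tr}.
\]
By Taylor's formula and the shuffle relation, the bracket is at most $\Theta^\ast(|r-s|^{(3-|w|)\ga}+|\mathcal J_{rs}|)$. (This is trivial if $|\mathcal J_{rs}|\ge1/(2\Theta)$.) So the whole expression is at most $\Theta^\ast(1+\mathsf j)|t-s|^\ga\Omega(t-s)$. Since $4\ga>1$, the sewing lemma gives the same bound for $\int_s^t\Psi_\al(u)\,dX^\al-\mathcal A_{ts}$.

Taking $\Psi=\cV$, we find $\mathsf j\le\Theta^\ast+\Theta^\ast\tau_0^\ga(1+\mathsf j)$. Hence $\mathsf j\le\Theta^\ast$ for a suitable $\tau_0$. This proves the claim when $t-s\le\tau_0$. A longer interval is cut into at most $\Theta^\ast$ pieces of that length.
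\end{proof}

\end{document}
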